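\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\zbar}{\bar z}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{One-loop exact Chern-Simons theory from a single Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam and Williams showed that every chiral deformation of mixed BF theory on
$\CC\times\RR$, including Chern-Simons theory, has a finite, one-loop exact quantization
in the holomorphic gauge. We give a short proof. In momentum space a wheel is the Gaussian
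average of one polynomial. This polynomial is holomorphic in the complex direction, and a
supertrace limits its degree in the real direction. The resulting bound yields both
finiteness and the quantum master equation by dominated convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The one-loop exact quantization of Chern-Simons theory in the holomorphic gauge rests on
one Gaussian integral over $\RR^3$, which can be done in closed form. The purpose of this
paper is to do that integral and to deduce from it the main theorem of Gwilliam and
Williams \cite[Theorems 4.1 and 5.1]{GW}: every chiral deformation of mixed BF theory on
$\CC\times\RR$ has a one-loop exact quantization, and no counterterms are needed.

The idea is to integrate over the loop momentum $(p,\tau)\in\CC\times\RR$ instead of over
the positions of the vertices. Consider a wheel with $r$ propagators whose length scales
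add up to $S$. Its integrand is a polynomial times a Gaussian of width $S^{-1/2}$. The
vertices may contain any number of holomorphic derivatives, but these only produce powers
of $p$, and the average of a holomorphic polynomial is its value at the center. Only powers
of $\tau$ can make the wheel more singular. Each propagator supplies at most one, and the
supertrace around the loop vanishes unless some propagator supplies none and $r\geq2$.
It follows that the wheel is $O(S^{1/2-r})$, which is integrable in $r$ variables.

This bound is Proposition~\ref{prp: wheel}, and it is the only estimate on loops that we
use. It gives finiteness in Theorem~\ref{thm: finite}. It applies unchanged when an edge
carries a heat kernel, so the quantum master equation is simply a limit of the classical
one; this is Theorem~\ref{thm: main}. Like the theorem we reprove, our results concern flat
space without boundary.

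\subsection*{Comparison with other work}

The proof in \cite{GW} takes place in position space, following methods of Li \cite{Li}
(see also \cite{CL,Wil}). Derivatives are moved onto the external fields by differential
operators depending on the length scales, and the covariance matrix of a Gaussian in all
the vertex positions is then computed. Wheels with at most two vertices are treated
separately, and the anomaly requires an obstruction lemma and a second round of estimates.
Gwilliam, Rabinovich and Williams \cite{GRW} extend that method to $\RR^m\times\CC^n$. Wang
and Williams \cite{WW}, building on \cite{Wan}, prove much more, namely finiteness at all
loop orders and the vanishing of many anomalies, by compactifying the space of length
scales. None of these steps is needed here. Recent applications of the theorem appear
in~\cite{GWB}.

The ingredients of our argument have precedents. Completing the square in a loop momentum
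is textbook material. That holomorphic derivatives are harmless is the insight of
\cite{Li}, and our use of holomorphy in $p$ is its Fourier transform. Holomorphic loop
momenta are used in \cite{BGKWY,GKW} to put the integrals of Laman graphs in manifestly
finite form, and \cite{BG} evaluates the contribution of a real direction by graph
polynomials. Lemma~\ref{lmm: str} is an elementary case of Patodi's cancellation in local
index theory \cite{Pat}. The combinatorial Lemmas~\ref{lmm: graphs} and~\ref{lmm: marked}
are standard, and we include their proofs; compare \cite[\S1]{GW}, \cite[Chapter 5]{Cos}
and \cite[\S2]{WW}. Our contribution is the combination of these ingredients in
Proposition~\ref{prp: wheel}.

\section{The mixed theory and its chiral deformations}

\subsection{Fields and interactions}

Give $\CC\times\RR$ the coordinates $(z,t)$, and let $\Lambda$ be the exterior algebra on
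$\dd\zbar$ and $\dd t$. Let $\g$ be a finite-dimensional graded vector space, such as a Lie
or $L_\infty$ algebra. The fields are Schwartz functions
\[
\alpha:\CC\times\RR\to\Lambda\otimes\g[1],\qquad
\beta:\CC\times\RR\to\dd z\,\Lambda\otimes\g^\vee .
\]
The pairing $\int\langle\beta,\alpha\rangle$ has degree $-1$ and defines the BV bracket
$\{-,-\}$. The free action is $\int\langle\beta,Q\alpha\rangle$, where
$Q=\dd\zbar\,\partial_{\zbar}+\dd t\,\partial_t$. Functionals are taken modulo constants.

\begin{dfn}
A \emph{chiral interaction} is a functional of degree zero of the form
\[
I(\alpha,\beta)=\int\dd z\wedge H(\alpha)+\int\langle\beta,F(\alpha)\rangle ,
\]
where $H$ and $F$ are formal power series whose homogeneous components are finite sums of
terms
\begin{equation}\label{vertex}
\omega\wedge\ell(\partial_z^{j_1}\alpha,\dots,\partial_z^{j_m}\alpha).
\end{equation}
Here $\omega\in\Lambda$, and $\ell$ is a multilinear map on $\g[1]$, valued in $\CC$ for
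$H$ and in $\g[1]$ for $F$, extended to forms by the wedge product and the Koszul sign
rule. A \emph{chiral deformation of mixed BF theory} is an action
$\int\langle\beta,Q\alpha\rangle+I$, with $I$ chiral, that solves the classical master
equation.
\end{dfn}

These are the functionals of \cite[\S1]{GW}, built from wedge products and $\partial_z$ and
at most linear in $\beta$; derivatives of $\beta$ have been removed by integrating by
parts. Mixed BF theory itself has $H=0$ and $F$ given by the brackets of $\g$, so that
$F=\frac12[\alpha,\alpha]$ for a Lie algebra. If an invariant pairing identifies $\g$ with
$\g^\vee$, adding $\frac12\int\langle\alpha,\partial\alpha\rangle$ gives the Chern-Simons
action of $\alpha+\beta$.

Since $Q$ is a derivation that kills $\Lambda$ and commutes with $\partial_z$, the
functional $QI$ is the integral of a total derivative. The classical master equation
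therefore amounts to
\begin{equation}\label{cme}
QI=0,\qquad\{I,I\}=0 .
\end{equation}

\subsection{Which graphs appear}

Every internal edge below joins a $\beta$-leg to an $\alpha$-leg. We direct it away from
the $\beta$-leg, so that it feeds the output $F(\alpha)$ of one vertex into an input of the
next.

\begin{lmm}\label{lmm: graphs}
A connected graph with such edges and with vertices labeled by $I$ is either a tree or a
directed cycle (a \emph{wheel}) with trees feeding into it.
\end{lmm}

\begin{proof}
At most one edge leaves each vertex, so there are at most as many edges as vertices. If
there are fewer, the graph is a tree. Otherwise it has exactly one cycle, and exactly one
edge leaves each vertex. Following these edges from any vertex leads into a directed cycle,
which must be that one.
\end{proof}

Quadratic vertices can make infinitely many graphs contribute to one Taylor coefficient. We
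therefore replace $I$ by $\lambda I$, which still satisfies \eqref{cme}, and work with
power series in $\lambda$ and the fields. Each coefficient is then a finite sum of graphs.
We suppress $\lambda$ from the notation. By Remark~\ref{rmk: lambda} it can be set to $1$
for any $L_\infty$ algebra $\g$, with or without the Chern-Simons term.

\section{The holomorphic gauge in momentum space}

\subsection{The gauge fix}

Let $\iota_{\zbar}$ and $\iota_t$ be the contractions on $\Lambda$. The holomorphic gauge
fix of \cite{GW}, with the sign that makes its Laplacian nonnegative, is
\[
Q^*=-4\iota_{\zbar}\partial_z-\iota_t\partial_t,\qquad
D=[Q,Q^*]=-4\partial_z\partial_{\zbar}-\partial_t^2 .
\]
The heat kernel and the propagator are the operators
\begin{equation}\label{KP}
K_T=e^{-TD},\qquad P_\epsilon^L=\int_\epsilon^LQ^*K_T\,\dd T,
\qquad\text{with}\quad[Q,P_\epsilon^L]=K_\epsilon-K_L .
\end{equation}
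The BV pairing turns each into a kernel with one $\alpha$-slot and one $\beta$-slot. For
$0<\epsilon<L$ set
\[
I[\epsilon,L]=W(P_\epsilon^L,I)
=\sum_\gamma\frac{\hbar^{b_1(\gamma)}}{|\Aut\gamma|}\,w_\gamma(P_\epsilon^L,I),
\]
the usual sum over connected graphs with at least one external leg.

Let $\Delta_L$ be contraction with $K_L$ and $\{-,-\}_L$ the associated bracket. Signs are
fixed as usual, so that the commutator of $Q$ with contraction by $P_\epsilon^L$ is
$\Delta_\epsilon-\Delta_L$. Put
\[
\Theta_L(J)=QJ+\tfrac12\{J,J\}_L+\hbar\Delta_LJ .
\]

\begin{dfn}[\cite{Cos}]\label{dfn: quant}
A \emph{quantization} of $I$ is a family of functionals $\{I[L]\}_{L>0}$ such that
\begin{enumerate}
\item $I[L']=W(P_L^{L'},I[L])$ for $L<L'$;
\item as $L\to0$, $I[L]$ has an asymptotic expansion in local functionals and tends to $I$
modulo $\hbar$;
\item $\Theta_L(I[L])=0$, which is the quantum master equation.
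\end{enumerate}
It is \emph{one-loop exact} if $I[L]$ has degree at most one in $\hbar$, and \emph{finite}
if $I[L]=\lim_{\epsilon\to0}I[\epsilon,L]$.
\end{dfn}

\subsection{Amplitudes}\label{sec: amp}

On the plane wave $e^{i(\operatorname{Re}(pz)+\tau t)}$ of momentum $k=(p,\tau)$ we have
\begin{equation}\label{symbols}
\partial_z=\tfrac{i}{2}p,\qquad K_T=e^{-T|k|^2},\qquad
Q^*(k)=-i\,(2p\,\iota_{\zbar}+\tau\,\iota_t).
\end{equation}
A translation-invariant functional of degree $N$ is specified by its \emph{amplitude}. This
is a multilinear form $a(\xi)$ depending on $N$ external momenta $\xi=(\xi_1,\dots,\xi_N)$
of sum zero, and the functional is
$\int a(\xi)(\hat\phi(\xi_1),\dots,\hat\phi(\xi_N))\,\dd\xi$. Polynomial amplitudes are
local functionals.

We say that functionals converge \emph{tamely} if their amplitudes converge at every $\xi$
under a common polynomial bound. This implies convergence as tempered distributions. The
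operator $Q$ multiplies amplitudes by linear functions. An edge carrying $K_L$ or
$P_L^{L'}$, with $L>0$, multiplies them by a rapidly decreasing function of its momentum,
which is integrated over if the edge closes a loop. By dominated convergence, $\Theta_L$
and $W(P_L^{L'},-)$ thus commute with tame limits.

Now let $\gamma$ be as in Lemma~\ref{lmm: graphs}. Give each edge $e$ a length scale
$T_e\geq0$ and one of the labels $Q^*K_{T_e}$ (a \emph{propagator edge}) or $K_{T_e}$ (a
\emph{heat edge}), and write $a_\gamma(T;\xi)$ for the amplitude. An edge not on a loop has
momentum $k_e$ linear in $\xi$. So for a tree, $a_\gamma$ is a polynomial in $\xi$ times
$e^{-\sum T_e|k_e|^2}$.

Suppose instead that $\gamma$ contains a wheel with $n$ edges. They carry momenta
$k+k_1,\dots,k+k_n$, where $k=(p,\tau)$ is the loop momentum and the $k_i$ are linear in
$\xi$. At a vertex of the wheel, fill all inputs except the one on the loop with the
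external fields and the outputs of the trees, setting aside the Gaussian factors of the
trees. By \eqref{vertex} and \eqref{symbols}, what remains is an operator $A_i(p)$ on
$\Lambda\otimes\g[1]$ with two properties:
\begin{itemize}
\item it is a polynomial in $p$ and $\xi$, independent of $\bar p$, $\tau$ and $T$;
\item its coefficients lie in $\Lambda\otimes\End(\g[1])$, with $\Lambda$ acting by wedge
product.
\end{itemize}
Closing the loop takes a supertrace. Up to a constant factor, then,
\begin{gather}
a_\gamma(T;\xi)=e^{-\sum_{e\notin\text{wheel}}T_e|k_e|^2}
\int_{\RR^3}f(k)\,e^{-\sum_{i=1}^nT_i|k+k_i|^2}\,\dd^3k,\label{loop}\\
f(k)=\Str\big(A_1(p)B_1\cdots A_n(p)B_n\big),\notag
\end{gather}
where $B_i=Q^*(k+k_i)$ on a propagator edge and $B_i=1$ on a heat edge.

\section{Every wheel converges}

The analytic half of the main theorem reads as follows.

\begin{thm}\label{thm: finite}
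For every chiral interaction $I$, the tame limit $I[L]=\lim_{\epsilon\to0}I[\epsilon,L]$
exists. It has degree at most one in $\hbar$ and satisfies conditions (1) and (2) of
Definition~\ref{dfn: quant}.
\end{thm}

We first record a fact about supertraces and then evaluate \eqref{loop}.

\begin{lmm}\label{lmm: str}
A word in the operators $\dd\zbar\wedge$, $\dd t\wedge$, $\iota_{\zbar}$, $\iota_t$ has
supertrace zero on $\Lambda$ unless both $\iota_{\zbar}$ and $\iota_t$ occur in it.
\end{lmm}

\begin{proof}
Up to sign, the word is a tensor product of operators on $\Lambda[\dd\zbar]$ and
$\Lambda[\dd t]$. If $\iota_t$ does not occur, the second factor is $1$, $\dd t\wedge$ or
$0$, and each has supertrace zero. The same goes for $\iota_{\zbar}$ and the first factor.
\end{proof}

\begin{prp}\label{prp: wheel}
Let $\gamma$ contain a wheel with $r$ propagator edges and any number of heat edges. Let
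all $T_e$ lie in $[0,L]$, and suppose that the sum $S=T_1+\dots+T_n$ over the wheel is
positive. If $r\leq1$, then $a_\gamma=0$. If $r\geq2$, then $a_\gamma$ is continuous and
\[
|a_\gamma(T;\xi)|\leq C\,(1+|\xi|)^M\,S^{1/2-r},
\]
with $C$ and $M$ independent of $T$ and $\xi$.
\end{prp}

\begin{proof}
Expand each of the $r$ factors $Q^*(k+k_i)$ in $f$ into its two terms \eqref{symbols}. By
Lemma~\ref{lmm: str}, a product survives only if it contains both $\iota_{\zbar}$ and
$\iota_t$. So $f=0$ for $r\leq1$. In general, $\tau$ enters only along with $\iota_t$, and
at least one factor must supply $\iota_{\zbar}$ instead. Hence
\[
\partial_{\bar p}f=0\qquad\text{and}\qquad\deg_\tau f\leq r-1 .
\]

Complete the square:
\[
\sum_iT_i|k+k_i|^2=S|k-c|^2+\sum_iT_i|c+k_i|^2,\qquad c=-\sum_i\frac{T_i}{S}\,k_i .
\]
The integral of a polynomial $f$ against $e^{-S|k-c|^2}$ is
$(\pi/S)^{3/2}(e^{\nabla^2/4S}f)(c)$. Here $\nabla^2=4\partial_p\partial_{\bar p}+\partial_\tau^2$,
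and the first summand kills $f$. Therefore \eqref{loop} equals
\begin{equation}\label{closed}
\Big(\frac{\pi}{S}\Big)^{3/2}e^{-R}
\sum_{0\leq2m\leq r-1}\frac{(\partial_\tau^{2m}f)(c)}{m!\,(4S)^m},
\qquad R=\sum_iT_i|c+k_i|^2+\sum_{e\notin\text{wheel}}T_e|k_e|^2\geq0 .
\end{equation}
This is continuous for $S>0$. Since $c$ is a convex combination of the $-k_i$, each
$(\partial_\tau^{2m}f)(c)$ is bounded by a polynomial in $|\xi|$, uniformly in $T$.
Finally, $r\geq2$ and $2m\leq r-1$ imply $m\leq r-2$. As $S\leq nL$, each $S^{-3/2-m}$ is
at most a constant times $S^{1/2-r}$.
\end{proof}

Number the propagator edges of the wheel $1,\dots,r$. Since $S\geq T_i$ for each $i$,
\begin{equation}\label{dom}
S^{1/2-r}\leq\prod_{i=1}^rT_i^{\frac1{2r}-1}.
\end{equation}
The right side is integrable on $(0,L]^r$ and does not involve the heat edges.

\begin{proof}[Proof of Theorem~\ref{thm: finite}]
By Lemma~\ref{lmm: graphs}, only $\hbar^0$ and $\hbar^1$ occur. The amplitude of
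$w_\gamma(P_\epsilon^L,I)$ is the integral of $a_\gamma$ over all $T_e\in[\epsilon,L]$,
every edge being a propagator edge. The integrand is bounded by a polynomial in $|\xi|$
times an integrable function of $T$. This is clear for a tree, and for a loop it is
Proposition~\ref{prp: wheel} with \eqref{dom}. So the tame limit exists. Condition (1) is
the limit of the identity $I[\epsilon,L']=W(P_L^{L'},I[\epsilon,L])$, which holds because
$P_\epsilon^{L'}=P_\epsilon^L+P_L^{L'}$.

For (2), substitute $T=Lu$ in \eqref{closed}. The center $c$ is unchanged, and $R$ becomes
$LR(u;\xi)$, where $R(u;\xi)\geq0$ is a quadratic form in $\xi$ with bounded coefficients.
Taylor expansion of $e^{-LR(u;\xi)}$ gives an asymptotic series in $L^{1/2}$ with
polynomial amplitudes and polynomially bounded remainders. The wheel contributes powers
$L^{r-3/2-m}$ with $r-3/2-m\geq1/2$, and each other edge contributes a factor $L$. Trees
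expand in the same way. Thus every graph with an edge tends to zero, and $I[L]\to I$.
\end{proof}

\begin{rmk}
Formula \eqref{closed} also controls large distances. The function $e^{-R}$ is the Fourier
transform of a possibly degenerate Gaussian probability measure with covariance $O(L)$. So
the kernels of $I[L]$ are integrable superpositions of derivatives of such measures, and
they have Gaussian decay away from the small diagonal.
\end{rmk}

\begin{rmk}
The terms with $m>0$ do occur. For $n=r=3$, $A_1=\dd\zbar$ and $A_2=A_3=\dd t$, the
coefficient of $\tau^2$ in the supertrace over $\Lambda$ is $2i(p_1-p_3)$, where
$k_i=(p_i,\tau_i)$. This triangle has size $S^{-5/2}$, as the proposition allows. In
particular, the bound by a multiple of $S^{-3/2}$ used in \cite[\S4]{GW} is too strong for
some inputs, although the conclusion drawn there is correct.
\end{rmk}

\begin{rmk}\label{rmk: lambda}
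Suppose the linear part $F_1$ of $F$ does not involve $\dd\zbar$ or $\dd t$; for instance,
it may be zero or the differential of $\g$. Then $F_1$ commutes with $Q^*$ in the graded
sense, and $(Q^*)^2=0$ gives $PF_1P=0$ for any propagators. So in a nonzero graph every
$F_1$-vertex carries an external leg. A univalent vertex kills a propagator attached to it,
because $Q^*(0)=0$. The edge count in Lemma~\ref{lmm: graphs} allows at most one
$H$-vertex. All other vertices are at least trivalent, so finitely many nonzero graphs have
a given number of external legs, and we may set $\lambda=1$.
\end{rmk}

\section{The quantum master equation holds}

We can now prove the main theorem of \cite{GW}.

\begin{thm}\label{thm: main}
For every chiral deformation of mixed BF theory on $\CC\times\RR$, the family $\{I[L]\}$ of
Theorem~\ref{thm: finite} is a finite, one-loop exact quantization.
\end{thm}

Only condition (3) remains. We will express its failure at cutoff $\epsilon$ through graphs
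with $K_\epsilon-K_0$ on one edge, and these vanish in the limit by the bound already
proved.

Fix $0<\epsilon<L$. For a graph $\gamma$ with a marked internal edge $e$, let
$w_{\gamma,e}(K_\delta)$ be the weight with $K_\delta$ on $e$ and $P_\epsilon^L$ on the
other edges. Lemma~\ref{lmm: graphs} applies to these graphs too. Set
\[
M_\delta=\sum_{(\gamma,e)}\frac{\hbar^{b_1(\gamma)}}{|\Aut(\gamma,e)|}\,w_{\gamma,e}(K_\delta).
\]
If $e$ is a self-loop, it is a wheel with $r=0$, and the weight is zero for every
$\delta>0$. We omit these terms. In the remaining terms any loop contains an edge
$P_\epsilon^L$, so $M_\delta$ is also defined at $\delta=0$, where $K_0$ is the identity.

\begin{lmm}\label{lmm: marked}
We have $\Theta_L(I[\epsilon,L])=M_\epsilon$ and $M_0=0$.
\end{lmm}

\begin{proof}
Write $J=I[\epsilon,L]$ and apply $Q$ to its graphs by the Leibniz rule. It kills the
vertices by \eqref{cme}, and it turns an edge into $K_\epsilon-K_L$ by \eqref{KP}. Hence
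$QJ=M_\epsilon-M_L$. Now cut the marked edge in $M_L$. The terms that become disconnected
add up to $\frac12\{J,J\}_L$, and the others add up to $\hbar\Delta_LJ$. This proves the
first claim.

In $M_0$ the marked edge joins two distinct vertices by the identity, which is the
operation defining the classical bracket. Contracting that edge rewrites $M_0$ as a sum
over graphs with one distinguished vertex labeled by $\frac12\{I,I\}$. This label is zero
by \eqref{cme}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By the lemma, $\Theta_L(I[\epsilon,L])=M_\epsilon-M_0$. Apart from its combinatorial
factor, the contribution of $(\gamma,e)$ to this difference has amplitude
\[
\int\Big(a_\gamma\big|_{T_e=\epsilon}-a_\gamma\big|_{T_e=0}\Big)\prod_{e'\neq e}\dd T_{e'},
\]
where $e$ is a heat edge and each $T_{e'}$ runs over $[\epsilon,L]$. For fixed positive
$T_{e'}$ the integrand tends to zero with $\epsilon$. Indeed $a_\gamma$ is continuous at
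$T_e=0$, since any loop contains an edge other than $e$ and so has $S>0$. The integrand is
also bounded, independently of $\epsilon$, by a polynomial in $|\xi|$ times an integrable
function of the $T_{e'}$. Again this is clear for a tree, and for a loop it is
Proposition~\ref{prp: wheel} with \eqref{dom}, whether or not $e$ lies on the wheel.

By dominated convergence, $\Theta_L(I[\epsilon,L])\to0$ tamely. Since $\Theta_L$ commutes
with tame limits (Section~\ref{sec: amp}), we conclude that $\Theta_L(I[L])=0$.
\end{proof}

\begin{rmk}
The same count works on $\CC^d\times\RR^{d'}$, where $\Lambda$ has $d+d'$ generators. All
$d+d'$ contractions must occur in a surviving word. If the $j$th real one occurs
$b_j\geq1$ times, then $\sum b_j\leq r-d$, and averaging over $\tau_j$ costs at most
$\lfloor b_j/2\rfloor\leq b_j-1$ powers of $S^{-1}$. The wheel is therefore
$O(S^{-d-d'/2-(r-d-d')})=O(S^{d'/2-r})$. This bound is integrable exactly when $d'\geq1$,
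in which case our proofs apply unchanged and recover the result of \cite{GRW} on mixed BF
theories.
\end{rmk}

\end{document}
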